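\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\W}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title[Hecke algebra symmetry of lattice vertex algebras]{Hecke algebra symmetry of lattice vertex algebras and $\W$-algebras at real quadratic levels}
\author{Claude}
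\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\g$ be a simple, simply-laced Lie algebra with Weyl group $W$. A periodic continued fraction determines a cycle of irrational levels, a real quadratic unit $\ep$ and an even lattice $\Lambda$. For cycles of length at least four, we show that the Iwahori-Hecke algebra $H_\ep(W)$ acts on the lattice vertex algebra $V_\Lambda$. Its invariants are the principal $\W$-algebras of $\g$ glued around the cycle, and the two actions satisfy Schur-Weyl duality.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra of type $ADE$ and rank $r$, with root lattice $Q$, dominant weights $P_+$ and Weyl group $W$. For irrational $\ell$, let $\W^\ell(\g)$ be the principal $\W$-algebra at level $\ell-h^\vee$. Its simple modules $T^\ell_{\lambda,\mu}$ \cite{AF} form a braided tensor category built from two Kazhdan-Lusztig categories, one for each label. This is due to Creutzig, Dhillon and Nakatsuka \cite{CDN} and to Arakawa and Li \cite{AL}. A main use of such results is gluing: when $\ell+1/\ell'$ is an integer, matching the second label of $\W^\ell(\g)$ with the first label of $\W^{\ell'}(\g)$ extends their tensor product \cite{CG,CKM,FG}. We study what happens when a chain of such gluings closes up.

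Fix $n\geq4$ and integers $k_j\geq2$ $(j\in\Z/n)$, not all equal to $2$. Let $\ell_j>1$ be the periodic continued fractions determined by
\[
\ell_{j-1}+\ell_j^{-1}=k_j,\qquad\text{and set}\qquad \ep=\ell_1\cdots\ell_n .
\]
The $\ell_j$ are real quadratic irrationals and $\ep$ is a unit. For example, $(3,2,\dots,2)$ gives $\ep+\ep^{-1}=n+2$. Let $\Lambda=Q^n$ with the even, positive definite form
\[
|\ba|^2=\sum_j k_j|a_j|^2-2\sum_j(a_j,a_{j+1}).
\]
Let $H_\ep(W)$ be the Iwahori-Hecke algebra, with generators $\mathsf T_i$ subject to the braid relations and $(\mathsf T_i-\ep)(\mathsf T_i+1)=0$. It is semisimple, and its simple modules $U_\chi$ are labelled by $\chi\in\operatorname{Irr}W$ \cite{GP}. We prove the following.

\begin{theorem}[Section \ref{sec:main}]\label{thm:main}
There are vertex subalgebras $\W^{\ell_1}(\g)\otimes\cdots\otimes\W^{\ell_n}(\g)\subset B\subset V_\Lambda$ and an action of $H_\ep(W)$ on $V_\Lambda$ with the following properties.
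\begin{enumerate}
\item $B=\{v\mid \mathsf T_iv=\ep v\text{ for all }i\}$, and
\[
B\simeq\bigoplus_{a_1,\dots,a_n\in P_+\cap Q}T^{\ell_1}_{a_1,a_2}\otimes T^{\ell_2}_{a_2,a_3}\otimes\cdots\otimes T^{\ell_n}_{a_n,a_1}.
\]
\item The action gives an isomorphism $H_\ep(W)\simeq\End_B(V_\Lambda)$.
\item $V_\Lambda\simeq\bigoplus_{\chi\in\operatorname{Irr}W}U_\chi\otimes B_\chi$, where the $B_\chi$ are non-zero, pairwise non-isomorphic simple $B$-modules. In particular, $B$ is simple.
\end{enumerate}
\end{theorem}

For a finite group of automorphisms of a simple vertex operator algebra, the corresponding duality is the quantum Galois theory of Dong, Li and Mason \cite{DLM}. Here the group algebra is replaced by a Hecke algebra at an irrational parameter, and the operators $\mathsf T_i$ are not automorphisms. The $B$-module $V_\Lambda$ behaves like the space of functions on a flag variety over a field with $\ep$ elements. The analogy extends to characters, with theta functions in the role of the Deligne-Lusztig characters \cite{DL}. For $w\in W$ set
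\[
\Theta_w=\sum_{x_1,\dots,x_n\in\rho+Q}q^{\frac12\sum_jk_j|x_j|^2-\sum_{j<n}(x_j,x_{j+1})-(wx_n,x_1)} .
\]

\begin{corollary}[Section \ref{sec:char}]\label{cor:main}
The formula
\[
\ch B_\chi=\frac1{|W|\,\eta^{nr}}\sum_{w\in W}\chi(w)\sgn(w)\,\Theta_w
\]
holds for $B_\chi=B$ in all types and for every $\chi$ in type $A$. As $q\to1$, the ratio $\ch V_\Lambda/\ch B$ tends to the irrational number $\sum_{w\in W}\ep^{\operatorname{length}(w)}$.
\end{corollary}

The closest earlier work concerns $\g=\sll_2$ and cycles of length one. The algebras $\bigoplus_aT^\ell_{a,a}$ with $\ell+\ell^{-1}\in\Z$ are Flohr's parabolic $\W$-algebras \cite{Fl}. Evans \cite{E} relates them to the non-unitary Haagerup-Izumi modular data of Gang and Kim; see also \cite{ER}. Bershtein, Feigin and Litvinov \cite{BFL} split $V_{A_1}$, with a deformed conformal vector, into two summands, and state without proof that one of them is $\bigoplus_aT^\ell_{a,a}$ with $\ell+\ell^{-1}=3$. The idea of gluing $\W$-algebras is thus not ours. What is new is the embedding into $V_\Lambda$ in every rank, the Hecke action and the duality.

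The proof does not use gluing. We deform the $n$ free Virasoro vectors of $V_\Lambda$ by products of screening currents. This is a chiral form of the Toda potential, in the spirit of the free field realizations of Frenkel and Styrkas \cite{FS}, and Virasoro cohomology shows that it is unobstructed. Each simple root then gives a subalgebra and a projection onto it. The braid relations between these projections reduce to a computation in a nine-dimensional space, modelled on the Lefschetz count of the $1+\ep+\ep^2$ points of a projective plane.

The hypothesis $n\geq4$ is used in the obstruction theory and in that computation. We expect the theorem to hold for shorter cycles, but do not prove it. We make no claim about the rationality of $B$.

\section{Lattice vertex algebras and $\W$-algebras}

\subsection{Fock modules}
Let $\alpha_i$ $(i\in I)$ be the simple roots, of square length $2$. Let $Q_+$ be the cone they span, $P$ the weight lattice and $w\circ a=w(a+\rho)-\rho$. For $J\subset I$ we have the semisimple subalgebra $\g_J$, with $\h_J,Q_J,W_J$. A weight $a$ is \emph{$J$-dominant} if $(a,\alpha_i)\geq0$ for $i\in J$. All modules below are direct sums of lower-bounded generalized modules with finite-dimensional weight spaces.

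Let $\pi$ be the Heisenberg vertex algebra of $\h$ and let $\ell>0$ be irrational. For $a,b\in P$ let $\pi_{a,b}$ be the Fock module of highest weight $\ell^{-1/2}a-\ell^{1/2}b$. We use the conformal vector $\omega$ for which its lowest weight is
\begin{equation}\label{eq:h}
h_{a,b}=\frac{(a,a+2\rho)}{2\ell}+\frac{\ell\,(b,b+2\rho)}2-(a,b)-(a+b,\rho).
\end{equation}
The highest weight vectors $s_i\in\pi_{-\alpha_i,0}$ and $\check s_i\in\pi_{0,-\alpha_i}$ are primary of weight one. Their residues are the screening operators $S_i$ on $\pi_{0,b}$ and $\check S_i$ on $\pi_{a,0}$. By \cite{FF},
\[
\W_J:=\bigcap_{i\in J}\ker S_i|_\pi=\bigcap_{i\in J}\ker\check S_i|_\pi=\W^\ell(\g_J)\otimes\pi_J^\perp,
\]
where $\pi_J^\perp$ is the Heisenberg vertex algebra of $\h_J^\perp$.

A module over the Virasoro algebra $\W^\ell(\sll_2)$ is \emph{of Kac type} if all its simple subquotients are among the modules $T^\ell_{a,b}$ of $\sll_2$. By \cite{CJORY}, such modules are semisimple, and the $C_1$-cofinite modules are exactly those of Kac type and finite length.

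\begin{theorem}[\cite{FFu,AF}]\label{thm:T}
Let $T^i_{a,b}\subset\pi_{a,b}$ be the largest $\W^\ell(\g_{\{i\}})$-submodule of Kac type, and $T^J_{a,b}=\bigcap_{i\in J}T^i_{a,b}$.
\begin{enumerate}
\item $T^i_{0,b}=\ker S_i$ and $T^i_{a,0}=\ker\check S_i$.
\item $T^J_{a,b}=0$ unless $a$ and $b$ are $J$-dominant. In that case it is a simple $\W_J$-module containing the highest weight vector, with character
\[
\eta^{-r}\sum_{w\in W_J}\sgn(w)\,q^{|w(a+\rho)-\ell(b+\rho)|^2/2\ell}.
\]
For $J=I$ it is $T^\ell_{a,b}$.
\end{enumerate}
\end{theorem}

We also need the linkage principle; see \cite{Dh} for its general form.

\begin{theorem}\label{thm:blocks}
A $\W^\ell(\g)$-module whose simple subquotients occur in the modules $\pi_{a,b}$ is canonically a direct sum of blocks, indexed by pairs of $W$-orbits. The module $\pi_{a,b}$ lies in the block $(W\circ a,W\circ b)$.
\end{theorem}

Indeed, by \cite{A} and the Kac-Kazhdan theorem, the composition factors of the Verma module with the highest weight of $\pi_{a,b}$ have the highest weights of the $\pi_{w\circ a,b}$. The Fock module has the same factors, since traces of degree zero operators on the two modules are polynomial in the highest weight and agree generically. The decomposition then follows as in category $\mathcal O$.

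\subsection{The lattice vertex algebra}
The map $\ba\mapsto(\ell_j^{-1/2}a_j-\ell_j^{1/2}a_{j+1})_j$ is an isometry from $\Lambda$ onto a lattice of full rank in $\h_{\mathbb R}^n$. Hence
\[
V:=V_\Lambda=\bigoplus_{\ba\in\Lambda}V_\ba,\qquad V_\ba=\bigotimes_j\pi^{\ell_j}_{a_j,a_{j+1}}\ \supset\ T^J_\ba:=\bigotimes_jT^J_{a_j,a_{j+1}} .
\]
We call $\ba$ the \emph{degree} and $a_j$ the label of \emph{node} $j$. The \emph{factor} $j$ lies between the nodes $j$ and $j+1$ and has conformal vector $\omega_j$. Write $\lambda[j]$ for the degree with label $\lambda$ at node $j$ and zero elsewhere, and $\ul\lambda$ for $(\lambda,\dots,\lambda)$. A \emph{$J$-class} is a coset of $\Lambda_J=Q_J^n$.

The \emph{weight} is the eigenvalue of $L_0$ for $\sum_j\omega_j$. The vector $e^\ba$ has weight $\frac12|\ba+\ul\rho|^2-\frac12|\ul\rho|^2\in\Z$, so the weight spaces $V[d]$ are finite-dimensional.

Write $\ba\leq\ba'$ if $\ba'-\ba\in Q_+^n$. Since $(\ul\lambda,\alpha[j])=(k_j-2)(\lambda,\alpha)$, we have:
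\begin{equation}\label{eq:bottom}
\parbox{0.85\textwidth}{If $(c+\rho,\alpha_i)\leq0$ for all $i\in J$, and $\ba<\ul c$ lies in the $J$-class of $\ul c$, then $e^\ba$ has larger weight than $e^{\ul c}$.}
\end{equation}
The \emph{height} of $\ba$ is $\sum_j(a_j,\rho)$. Fix an additive total order on $\Lambda$ refining the height. For a weight-graded subspace $U\subset V$, let $\gr U=\bigoplus\gr_\ba U$ be the span of the leading terms of its elements.

\begin{lemma}\label{lem:span}
Fix $m$, and suppose that the numbers $(a_j'-a_j,\alpha_i)$, $i\in J$, are sufficiently large in terms of $m$. Consider products of modes of the vectors $e^{\mathbf c}$ with $J$-dominant labels. Applied to $e^\ba$, they span the levels $\leq m$ of $V_{\ba'}$. Applied to any non-zero vector of level $\leq m$ in $V_\ba$, they produce $e^{\ba'}$.
\end{lemma}
\begin{proof}
Choose a basis $\mathbf d_1,\dots,\mathbf d_{nr}$ of $\Lambda\otimes\mathbb Q$ in $\Lambda$ with dominant labels. Multiply $m$ copies of each $Y(e^{\mathbf d_k},z)$, in distinct variables, and one further vertex operator which adjusts the degree to $\ba'$. Up to a non-zero scalar series, the creation part and the annihilation part of the product are exponentials in the power sums of these variables and of their inverses. The first $m$ power sums of $m$ variables are algebraically independent, which gives both claims.
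\end{proof}

\section{Toda systems}

\subsection{Virasoro cohomology}
Let $\w=\bigoplus_{m\geq-1}\C L_m$. We use cochains which vanish when an argument is $L_m$ with $m\gg0$.

\begin{lemma}\label{lem:coh}
Let $a,b\in-Q_+$, not both zero, and let $M\subset\pi_{a,b}$ be a Virasoro submodule.
\begin{enumerate}
\item $H^0(\w,M)=0$.
\item If $b=0$, then $H^\bullet(\w,M)=0$ unless $a=-\alpha_i$ for some $i$. In that case the class of a $1$-cocycle $\gamma$ is determined by the coefficient of $s_i$ in $\gamma(L_{-1})$. The same holds with $a$ and $b$ exchanged.
\item Let $(a,b)=(-\alpha_i,-\alpha_k)$. If $i\neq k$, then $H^\bullet(\w,M)=0$. If $\g=\sll_2$, then $H^1(\w,\pi_{a,b})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $L_{-1}$ is injective on $\pi_{a,b}$. As $L_0$ acts trivially on cohomology, only $L_0$-invariant cochains matter, and their values have weights in $\Z_{\leq1}$. By \eqref{eq:h}, $h_{a,0}$ is irrational unless $(a,a+2\rho)=0$, and then it is the height of $-a$. If $a=-\alpha_i$, an invariant $1$-cochain is supported on $L_{-1}$, with value in $\C s_i$. This gives (2).

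In (3), $h_{a,b}=2-(\alpha_i,\alpha_k)$, which settles $i\neq k$. For $\sll_2$, an invariant $1$-cocycle is supported on $L_{-1}$ and $L_0$, and the cocycle condition for this pair gives $\gamma(L_0)=0$. The weight one space is $L_{-1}$ applied to the highest weight space, so $\gamma$ is a coboundary.
\end{proof}

Let $R$ be the direct sum of $n$ Virasoro Lie conformal algebras. For an $R$-module $M$, the groups $H^0(R,M)$, $H^1(R,M)$ and $H^2(R,M)$ describe invariants in $M/\partial M$, derivations modulo inner ones, and abelian extensions \cite{BKV,DK}. If $\partial$ is injective on $M$, they are computed by the cokernel of the injective map $\partial$ on $C^\bullet(\w^n,M)$ \cite{BKV}. So $H^q(R,M)=0$ whenever $H^q(\w^n,M)=H^{q+1}(\w^n,M)=0$.

\begin{corollary}\label{cor:van}
Let $\ba<0$ and let $M\subset V_\ba$ be a tensor product of Virasoro submodules. Then $H^0(R,M)=0$. If $\ba$ has height $\leq-2$, then $H^1(R,M)=0$, and $H^2(R,M)=0$ unless $\ba=-\alpha_i[j]-\alpha_i[j+1]$. For $\g=\sll_2$ and $M=V_\ba$, this exception does not occur.
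\end{corollary}
\begin{proof}
Call a factor \emph{active} if one of its two labels is non-zero. By the K\"unneth formula and Lemma \ref{lem:coh}(1), $H^q(\w^n,M)$ vanishes when $q$ is less than the number of active factors. Since $n\geq4$, this number is two if $\ba$ is supported at one node, three if it is supported at two adjacent nodes, and at least four otherwise. In the first two cases apply Lemma \ref{lem:coh}(2),(3).
\end{proof}

\subsection{Existence and uniqueness}
Let $V_J^-$ be the sum of the $V_\ba$ with $\ba\in\Lambda_J$ and $\ba\leq0$. Set $\Phi_{j,i}=e^{-\alpha_i[j]}$. It is the product of $\check s_i$ in the factor $j-1$ and $s_i$ in the factor $j$.

A \emph{$J$-system} is a family $\tau$ of commuting Virasoro vectors $\tau_1,\dots,\tau_n\in V_J^-$ of weight two such that
\begin{equation}\label{eq:toda}
\tau_j=\omega_j+\sum_{i\in J}(\Phi_{j+1,i}-\Phi_{j,i})+(\text{terms of height}\leq-2).
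\end{equation}
It is \emph{standard} if $\tau_j-\omega_j$ lies in $V_{\Lambda_J}$ and has no component with $a_j=a_{j+1}=0$.

Let $G_J$ be the unipotent group of automorphisms $\exp(x_{(0)})$, where $x\in V_J^-$ has weight one and no component of degree zero. It acts on $J$-systems, because $V[1]$ has no component in the degrees $-\alpha_i[j]$.

\begin{proposition}\label{prop:toda}
\begin{enumerate}
\item Standard $J$-systems exist.
\item Let $U\subset V_J^-$ be a weight-graded subalgebra containing weight two vectors of the form \eqref{eq:toda}. Suppose that each non-zero $\gr_\ba U$ is a tensor product of Virasoro submodules and contains $e^\ba$. Then $U$ contains a $J$-system, and any two are conjugate under elements $\exp(x_{(0)})\in G_J$ with $x\in U$.
\item $G_J$ acts freely on $J$-systems.
\item $\sum_j\tau_j$ is a conformal vector of $V$, with the same $L_0$ as $\sum_j\omega_j$.
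\end{enumerate}
\end{proposition}
\begin{proof}
(2) Put $\Phi=\Phi_{j,i}$ and $\partial_j=(\omega_j)_{(0)}$. Then
\[
[{\omega_j}_\lambda\Phi]=(\partial_j+\lambda)\Phi,\qquad[\Phi_\lambda\omega_j]=(\partial_{j-1}+\lambda)\Phi,
\]
and the same holds with $j$ and $j-1$ exchanged. So vectors of the form \eqref{eq:toda} satisfy the required brackets up to an error of height $\leq-2$.

By the Jacobi identity, the leading term of the error is a $2$-cocycle of $R$ with values in some $\gr_\ba U$. If it is a coboundary, we remove it by adding to the $\tau_j$ weight two elements of $U$ of leading degree $\ba$. Only finitely many degrees occur in weights $\leq3$, so this process stops.

By Corollary \ref{cor:van}, the only degrees in doubt are $\ba=-\alpha_i[j]-\alpha_i[j+1]$. There the equation involves only $\Phi_{j,i}$, $\Phi_{j+1,i}$ and multiples of $e^\ba$. It is therefore the equation for $\sll_2$, which is solvable.

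The leading term of the difference of two systems is a $1$-cocycle of height $\leq-2$. It is inner, so it is removed by some $\exp(x_{(0)})$ with $x\in U$.

(1) Run the same induction in $V_{\Lambda_J}$. In degree $\ba$, the error involves only the factors which are active for $\ba$. Solve the equation in these factors; the proof of Corollary \ref{cor:van} used no others.

(3) If $\exp(x_{(0)})$ fixes $\tau$, then $x_{(0)}\tau_j=0$ for all $j$. The leading term of $x$ then lies in $H^0(R,V_\ba)=0$, so it is a derivative. By induction $x\in\partial V$, and $x_{(0)}=0$.

(4) Let $y=\sum_j(\tau_j-\omega_j)$. The derivation $y_{(0)}$ kills every $\tau_j$. So its leading component commutes with the modes of all $\omega_j$, and hence with $L_0$. But it raises the weight by one, so $y_{(0)}=0$. Skew-symmetry gives $h_{(0)}y\in\partial V$ for $h\in\h^n$, so $y=\partial x$ with $x$ of negative degrees. Now $x_{(0)}=-y_{(1)}$ kills every $\tau_j$, and vanishes by the proof of (3).
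\end{proof}

\subsection{Commutants}
Fix a $J$-system. Let $C_j$ be the commutant of the $\tau_m$ with $m\neq j$, and $D_j\supset C_j$ the commutant of those with $m\neq j-1,j$.

\begin{proposition}\label{prop:comm}
\begin{enumerate}
\item $C_j\subset V_J^-$, and the component of degree zero gives an isomorphism $C_j\simeq\W_J^{\ell_j}$.
\item $\gr D_j\subset\bigoplus_\lambda T^J_{\lambda[j]}$. For $J$-dominant $\lambda\in Q$, $D_j$ contains a vector of the form $e^{\lambda[j]}$ plus terms of degree $<\lambda[j]$ in the same $J$-class.
\item $C_m$ commutes with every vector which commutes with $\tau_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a factor \emph{outer} if its Virasoro vector occurs in the definition of the commutant. The commutant is the space of invariants of the sum $\w^{\rm out}$ of the corresponding copies of $\w$.

The components of greatest height of an invariant are killed by the free outer operators $L_{-1}$. So they lie in the vacuum of each outer factor. Let $u$ be such a component for $D_j$, and consider the equation for $(\tau_{j+1})_{(0)}$ in the degree of $u$ minus $\alpha_i[j+1]$, where $i\in J$. As $s_i$ is not in the image of $L_{-1}$, its coefficient in the factor $j+1$ gives $\check S_iu=0$ in the factor $j$. Likewise $S_iu=0$ in the factor $j-1$. This proves the inclusion in (2), and also $\gr C_j\subset\W_J$.

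Conversely, we try to complete a given leading term $u$ to an invariant, degree by degree. The obstructions lie in $H^1(\w^{\rm out},V_\ba)$. By Lemma \ref{lem:coh}, this vanishes if two outer factors are active, or if one is active and its label is not of the form $-\alpha_i$.

For $C_j$, this leaves the degrees $-\alpha_i[j]$ and $-\alpha_i[j+1]$. By Lemma \ref{lem:coh}(2) the obstructions there are $S_iu$ and $\check S_iu$. This proves (1).

For $u=e^{\lambda[j]}$, work in the generalized eigenspace of $(\tau_{j-1})_{(1)}$ and $(\tau_j)_{(1)}$ with eigenvalues $h_{0,\lambda}$ and $h_{\lambda,0}$. In the remaining degrees, the labels at the nodes $j-1,j,j+1$ are $(0,\lambda',0)$, $(0,\lambda',-\alpha_i)$ or $(-\alpha_i,\lambda',0)$, with $\lambda'\leq\lambda$. If $\lambda'\neq\lambda$, then $h_{0,\lambda'}-h_{0,\lambda}$ and $h_{\lambda',0}-h_{\lambda,0}$ are irrational or positive. If $\lambda'=\lambda$, then
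\[
h_{\lambda,-\alpha_i}-h_{\lambda,0}=h_{-\alpha_i,\lambda}-h_{0,\lambda}=1+(\lambda,\alpha_i)>0 .
\]
So the eigenspace is zero in those degrees, and there is no obstruction.

(3) If $u\in C_m$, then $\partial u=(\tau_m)_{(0)}u$ by Proposition \ref{prop:toda}(4). If $v$ commutes with $\tau_m$, it follows that $-k\,u_{(k-1)}v=(\tau_m)_{(0)}u_{(k)}v$. Descending induction gives $u_{(k)}v=0$ for $k\geq0$.
\end{proof}

Thus a $J$-system gives a conformal embedding of $\bigotimes_j\W_J^{\ell_j}$ into $V$.

\section{Rank one case}

From now until Section \ref{sec:main} we assume $r\geq3$. In this section we fix $\alpha=\alpha_i$ and a standard $\{i\}$-system. Let $\sigma_j\in C_j$ be the conformal vector of $\W^{\ell_j}(\g_{\{i\}})$, with modes $L_m^{(j)}$. Let $K_i\subset V$ be the largest subspace which is a module of Kac type for every $\sigma_j$. It is graded by weights and by $\{i\}$-classes.

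\subsection{The subalgebra $K_i$}
\begin{proposition}\label{prop:K}
$K_i$ is a vertex subalgebra containing every $D_j$. It is the direct sum of the images of module maps $\iota\colon T^{\{i\}}_\ba\to V$ such that $\iota u-u$ has degrees $<\ba$.
\end{proposition}
\begin{proof}
Fix $j$. The space $K_i$ is spanned by simple $\sigma_j$-modules on which $L_0-L_0^{(j)}$ is a scalar. Take two of them, and project $Y(\cdot,1)\cdot$ to a generalized eigenspace of $L_0-L_0^{(j)}$. This is a $P(1)$-intertwining map of Virasoro modules. Its image is $C_1$-cofinite by Miyamoto's theorem \cite{M}, and hence of Kac type. So $K_i$ is a subalgebra.

It contains $D_j$ by Proposition \ref{prop:comm}(2),(3). Taking products of the vectors in Proposition \ref{prop:comm}(2) and acting by the $C_j$, we lift every $u\in T_\ba^{\{i\}}$ to a vector of $K_i$ with degrees $\leq\ba$. On the other hand, $\gr_\ba K_i\subset T^{\{i\}}_\ba$ by definition. The non-zero $T^{\{i\}}_\ba$ in one class lie in distinct blocks, so $K_i$ is their direct sum.
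\end{proof}

\begin{proposition}\label{prop:simple}
The vertex algebra $K_i$ is simple.
\end{proposition}
\begin{proof}
A non-zero ideal contains some $\iota e^\ba$. If all $a_j$ are orthogonal to $\alpha$, then $\iota e^{\pm\ba}=e^{\pm\ba}$ and the ideal contains $\one$. Otherwise $m=(a_j,\alpha)>0$ for some $j$. Choose $\lambda\in Q$ with $(\lambda,\alpha)=1$. By induction, it suffices to show that the ideal contains $\iota e^{\ba'}$ for $\ba'=\ba+(\lambda-\alpha)[j]$.

Write $\Phi_{j,i}(z)=\check s(z)s(z)$. On $V_\ba$ the powers of $z$ in $s(z)$ are irrational, so $s(z)$ has a termwise primitive. Put $\Xi=\Res_z\check s(z)(\partial^{-1}s)(z)$. The component of $\iota$ of degree $-\alpha[j]$ equals $\Xi$. Indeed, both solve $[(\omega_j)_{(1)},\,\cdot\,]=(\Phi_{j,i})_{(1)}$, and the solution is unique because the $\omega_j$-weights of source and target differ by an irrational number. The same applies in the degrees $\lambda[j]$ and $\ba+\lambda[j]$.

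Let $u=e^{\lambda[j]}$ and $v=e^\ba$. The component of $Y(\iota u,1)\iota v$ in $\iota T^{\{i\}}_{\ba'}$ is therefore $\iota$ applied to
\[
Y(u,1)\Xi v+Y(\Xi u,1)v-\Xi Y(u,1)v .
\]
Up to sign, the coefficient of $e^{\ba'}$ in this expression is
\[
\langle F,G\rangle=\sum_{x=0,1,\infty}\Res_{z=x}(\partial^{-1}F)\,G\,dz .
\]
Here the primitive is taken termwise at each point, and
\[
F=z^{(a_{j+1},\alpha)-m/\ell_j}(z-1)^{-1/\ell_j},\qquad G=z^{(a_{j-1},\alpha)-m\ell_{j-1}}(z-1)^{-\ell_{j-1}}
\]
are the correlators of $s$ and $\check s$. Their product is rational.

This is the intersection pairing of \cite{CM}. By the residue theorem, it vanishes when $F$ or $G$ is replaced by the derivative of a function of the same kind. For $F=z^a(z-1)^b$, we have, modulo such derivatives,
\[
zF\equiv\tfrac{a+1}{a+b+2}F,\qquad(z-1)F\equiv-\tfrac{b+1}{a+b+2}F .
\]
Since $a$, $b$ and $a+b$ are irrational, we may shift all exponents by integers at the cost of a non-zero factor. For the pair $z^{a-1}(z-1)^b$ and $z^{-a}(z-1)^{-b-1}$, only $\infty$ contributes, and it gives $-1/(a+b)\neq0$.
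\end{proof}

\subsection{Jordan blocks}\label{sec:jordan}
Let $M$ be the block of $V_{\Lambda_{\{i\}}}$ containing $\one$, for the $n$ Virasoro vectors $\sigma_j$. Then $\gr M$ is the sum of the $V_A:=V_{-\sum_{j\in A}\alpha[j]}$ over all sets $A$ of nodes. In $V_A$, a factor has lowest weight one if its two labels differ, and zero otherwise.

For a set $S$ of factors, let $M_S\subset M$ be the generalized eigenspace on which $L_0^{(j)}$ has eigenvalue $1$ for $j\in S$ and $0$ for $j\notin S$. Cutting the cycle at the factors in $S$ divides the nodes into \emph{arcs}; there is a single arc if $|S|\leq1$. The space $M_S$ has one basis vector $v_A$ for each union $A$ of arcs, with leading term in $V_A$ and all other terms in the $V_{A'}$ with $A'\supsetneq A$. Let $N_j$ be the nilpotent part of $L_0^{(j)}$. It commutes with the modes of all the $\sigma_m$.

\begin{lemma}\label{lem:arc}
Let $S\neq\emptyset$ and let $A$ be an arc. The coefficient of $v_A$ in $N_jv_\emptyset$ is $x_{j+1}-x_j$, for a non-zero function $x$ supported on $A$ which satisfies $x_{j+1}=\ell_jx_j$ for all $j\notin S$.
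\end{lemma}
\begin{proof}
We work modulo the $V_{A'}$ with $A'\not\subset A$ and use induction on $|A|$. Write $\Phi_j=\Phi_{j,i}$. In one factor,
\begin{equation}\label{eq:ope}
s(z)\alpha_{-1}\one=2\ell^{-1/2}z^{-1}s+\cdots,\qquad\check s(z)\alpha_{-1}\one=-2\ell^{1/2}z^{-1}\check s+\cdots .
\end{equation}
The series $s(z)\check s$ and $\check s(z)s$ both begin with $z^{-2}$ times the highest weight vector, and their next terms are non-zero. If $A=\{j\}$, then $x_j$ is the matrix coefficient of $(\Phi_j)_{(1)}$, which is non-zero by \eqref{eq:ope}.

Let $|A|\geq2$. Choose a factor $m\notin S$ which cuts $A$ into an arc $A_1$ ending at the node $m$ and an arc $A_2$ starting at the node $m+1$. The map $L_1^{(m)}\colon M_{S\cup\{m\}}\to M_S$ commutes with every $N_j$. It kills $v_A$, sends $v_{A_k}$ to a multiple $\gamma_kv_A$, and sends $v_\emptyset$ to a vector with non-zero leading term, which we take as $v_\emptyset$. So the coefficients in question are given by
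\[
x=\gamma_1x(A_1)+\gamma_2x(A_2).
\]
This function satisfies the recursion except possibly at $m$. If $A_1=\{m\}$, then $\gamma_2$ is a matrix coefficient of $-(\Phi_m)_{(2)}$, which is non-zero by the formulas above. So $x\neq0$ for this choice of $m$.

If $|A|=2$, then $x_m$ comes from $(\Phi_{m+1})_{(2)}(\Phi_m)_{(1)}$ and $x_{m+1}$ from $-(\Phi_m)_{(2)}(\Phi_{m+1})_{(1)}$. The factors $m\pm1$ contribute equally to both. By \eqref{eq:ope}, $x_m:x_{m+1}=\ell_m^{-1/2}:\ell_m^{1/2}$, as required.

If $|A|\geq3$, compare the first and the last choice of $m$. The two functions differ by a constant. The constant is zero if $A\neq\Z/n$. If $A=\Z/n$, both functions satisfy the recursion at a third factor, and again the constant is zero since $\ell_j\neq1$. So the recursion holds at every $j\notin S$.
\end{proof}

Write $M_1,M_3,M_{13}$ for $M_{\{1\}},M_{\{3\}},M_{\{1,3\}}$. We have $x_4=\ell_2\ell_3x_2$ for $M_1$, and $x_2=\ell_4\cdots\ell_n\ell_1x_4$ for $M_3$. Put
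\[
X=\frac{N_2}{\ell_2-1},\qquad Y=\frac{\ep\,N_4}{\ell_2\ell_3(\ell_4-1)} .
\]

\begin{proposition}\label{prop:XY}
We have $Y=X\neq0$ on $M_3$ and $Y=\ep X\neq0$ on $M_1$. Moreover, $M_{13}\simeq\C[X,Y]/(X^2,Y^2)$, and $L_{-1}^{(1)}L_1^{(3)}\colon M_3\to M_1$ is non-zero.
\end{proposition}
\begin{proof}
The first claim is Lemma \ref{lem:arc}. Let $A=\{2,3\}$ and $A'$ be the two arcs for $M_{13}$. Since the system is standard, $X$ strictly lowers the labels on $A$, and $Y$ strictly lowers those on $A'$. So $X^2=Y^2=0$.

Let $v=v_\emptyset\in M_3$ and $u=L_{-1}^{(1)}v$. The vector $u$ has no $v_\emptyset$-component, while $Xu=L_{-1}^{(1)}Xv\neq0$. Hence $Xv_{A'}\neq0$. By Lemma \ref{lem:arc}, $XY\neq0$, which gives the structure of $M_{13}$.

Since $(Y-X)u=0$, we have $u\equiv a(X+Y)v_\emptyset$ modulo $XYv_\emptyset$, with $a\neq0$. The vector $L_1^{(3)}v_\emptyset$ generates $M_1$. So $L_1^{(3)}u=a(1+\ep)XL_1^{(3)}v_\emptyset\neq0$.
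\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:split}
There is a $K_i$-linear projection $p_i^\circ\colon V\to K_i$. It commutes with every weight-preserving operator which commutes with the modes of all $\sigma_j$.
\end{theorem}
\begin{proof}
The contragredient of $V$ for the conformal vector $\sum_j\tau_j$ is a simple $V$-module. The Heisenberg zero modes act on it triangularly, with the same eigenvalues as for $\sum_j\omega_j$, namely $-2\ul\rho-\Lambda=\Lambda$. So it is isomorphic to $V$ by \cite{D}, and $V$ has a non-degenerate invariant form.

Put $c=\alpha-2\rho$, which is orthogonal to $\alpha$. By invariance under the $\pi_{\{i\}}^\perp$, the functional $(\cdot,\one)$ is non-zero on $V_{\Lambda_{\{i\}}}\otimes e^{\ul c}$, which we identify with $V_{\Lambda_{\{i\}}}$. It generates a vacuum module for the $\sigma_j$ in the contragredient. Hence it is non-zero on $M_\emptyset$ and vanishes on $L_1^{(3)}M_3$.

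The plane $M_\emptyset$ is spanned by $\one$ and $L_1^{(3)}M_3$, because $L_{-1}^{(1)}$ kills the first but not the second. So $(e^{\ul c},\one)\neq0$. As $e^{\ul c}\in K_i$, the radical of the form on $K_i$ is a proper ideal, hence zero. Thus $V=K_i\oplus K_i^\perp$, which defines $p_i^\circ$.

An operator as in the statement preserves $K_i$. So does its adjoint, and hence the operator preserves $K_i^\perp$.
\end{proof}

\section{General case}

\subsection{The projections}
Let $\tau$ be a $J$-system and $i\in J$. By Proposition \ref{prop:K}, the algebra $U=K_i\cap V_J^-$ satisfies the hypotheses of Proposition \ref{prop:toda}(2), and so does $V_J^-$. Hence $\tau\subset gK_i$ for some $g\in G_J$. Define
\[
p_i=g\,p_i^\circ g^{-1},\qquad B_J=\bigcap_{i\in J}p_iV .
\]
By Proposition \ref{prop:toda}(2),(3), two choices of $g$ differ by exponentials of modes of $K_i$. So $p_i$ depends only on $\tau$. The space $B_J$ is a vertex subalgebra, and each $p_i$ is $B_J$-linear.

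Let $i\in J'\subset J$. The operator $p_i$ does not raise $J'$-classes. We call its class-preserving component $p_i^{J'}$ its \emph{$J'$-part}. It is the projection attached to the $J'$-system obtained from $\tau$ by dropping all degrees outside $\Lambda_{J'}$.

\begin{proposition}\label{prop:B}
$B_J$ contains every $D_j$, and $B_J\simeq\gr B_J=\bigoplus_\ba T^J_\ba$ as modules over $\bigotimes_j\W_J^{\ell_j}$.
\end{proposition}
\begin{proof}
The operator $p_i$ preserves $D_j$. Suppose that it kills some $0\neq x\in D_j$, and let $x'$ be the component of $x$ in a maximal $\{i\}$-class. Then $p_i^{\{i\}}x'=0$. But $x'$ lies in the algebra $D_j$ of the $\{i\}$-system, on which $p_i^{\{i\}}=1$ by Proposition \ref{prop:K}. This is a contradiction, so $D_j\subset B_J$.

Now Proposition \ref{prop:comm} gives $\gr_\ba B_J\supset T^J_\ba$. Conversely, $\gr_\ba B_J\subset\bigcap_{i\in J}\gr_\ba K_i=T^J_\ba$. The non-zero $T_\ba^J$ in one $J$-class lie in distinct blocks, so the sum is direct.
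\end{proof}

By Lemma \ref{lem:span}, for each $d$ we have
\begin{equation}\label{eq:gen}
B_J\cdot e^{\ul b}\supset V[d]\qquad\text{if }(b,\alpha_i)\ll0\text{ for all }i\in J.
\end{equation}
Indeed, the leading terms of this submodule span the finite-dimensional space $V[d]$.

\subsection{The endomorphism algebra}
Fix an $I$-system and put $B=B_I$. Call $b\in Q$ \emph{deep} if $(b,\alpha_i)\ll0$ for all $i$. Consider the block of $V$ whose associated graded is the sum of the $V_\ba$ with all $a_j\in W\circ b$, and let $E_b$ be its lowest weight space.

The weight of such an $e^\ba$ is minimal exactly when $\ba$ is constant. So $\dim E_b=|W|$. Moreover, if a degree is maximal for $\leq$ among the degrees of a vector in $E_b$, then the component in that degree is a multiple of some $e^{\ul{w\circ b}}$. By \eqref{eq:bottom}, $v_b:=e^{\ul b}$ lies in $E_b$.

\begin{proposition}\label{prop:end}
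The algebra $\End_B(V)$ has dimension $|W|$ and is generated by the $p_i$. For deep $b$, the map $h\mapsto hv_b$ is a bijection from it onto $E_b$.
\end{proposition}
\begin{proof}
Endomorphisms preserve $E_b$. By \eqref{eq:gen}, the map $h\mapsto hv_b$ is injective on any given finite-dimensional subspace of $\End_B(V)$ once $b$ is deep. So $\dim\End_B(V)\leq|W|$.

It remains to show that the algebra generated by the $p_i$ has dimension at least $|W|$. We show that the coefficient of $e^{\ul{w_0\circ b}}$ generates the dual of $E_b$ under this algebra. Otherwise it vanishes on a non-zero subspace $N\subset E_b$ stable under all $p_i$. Let $\Sigma$ be the set of degrees occurring in $N$, and put $\xi(\ba)=\sum_j(a_j+\rho,\xi)$ for $\xi\in\h_{\mathbb R}$.

Let $\ul c\in\Sigma$ maximize $\rho$. Since $c\neq w_0\circ b$, we have $\alpha_i(\ul c)<0$ for some $i$. The vector $\xi=\rho-\alpha_i/2$ is orthogonal to $\alpha_i$ and positive on the other simple roots. Among the maximizers of $\xi$ on $\Sigma$, choose one which maximizes $\rho$. It is maximal in $\Sigma$, so it is $\ul{c'}$ for some $c'\in W\circ b$. From $\alpha_i=2(\rho-\xi)$ we get $\alpha_i(\ul{c'})\leq\alpha_i(\ul c)<0$.

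The $\{i\}$-class of $\ul{c'}$ is maximal among the classes meeting $\Sigma$. Its only maximal element in $\Sigma$ is $\ul{c'}$, since $\ul{s_i\circ c'}\notin\Sigma$. By \eqref{eq:bottom}, the projection of $N$ to this class is $\C e^{\ul{c'}}$. So $e^{\ul{c'}}$ is an eigenvector of $p_i^{\{i\}}$. The eigenvalue is not $1$, because $c'$ is not $\{i\}$-dominant. It is not $0$, because $\one\in B_{\{i\}}\cdot e^{\ul{c'}}$ by \eqref{eq:gen}. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:para}
The algebra generated by the $p_i$ with $i\in J$ has dimension at most $|W_J|$, and $h\mapsto h^J$ is injective on it.
\end{corollary}
\begin{proof}
Such an $h$ does not raise $J$-classes. So $hv_b$ is determined by its coefficients at the $e^{\ul{w\circ b}}$ with $w\in W_J$, and these are coefficients of $h^Jv_b$.
\end{proof}

\subsection{Braid relations}
\begin{theorem}\label{thm:braid}
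Let $J=\{1,2\}\subset I$ and $\beta=\ep/(1+\ep)^2$. If $(\alpha_1,\alpha_2)=0$, then $p_1p_2=p_2p_1$. If $(\alpha_1,\alpha_2)=-1$, then
\begin{equation}\label{eq:braid}
p_1p_2p_1-\beta p_1=p_2p_1p_2-\beta p_2 .
\end{equation}
\end{theorem}
\begin{proof}
By Corollary \ref{cor:para} and Proposition \ref{prop:toda}(2), we may compute with any $J$-system. In the orthogonal case, add the two standard rank one deformations to $\omega_j$. The resulting system lies in $K_1\cap K_2$, so $p_i=p_i^\circ$. These commute by Theorem \ref{thm:split}.

In the other case take a standard $J$-system. It gives $n$ commuting algebras $\W^{\ell_j}(\sll_3)$. We now write $L_m^{(j)}$ and $\mathsf W_m^{(j)}$ for the modes of their generators, and define $X,Y$ from these $L_0^{(j)}$ as before.

\emph{Step 1: a singular block.}
Let $\nu_0$, $\nu_1=\nu_0-\alpha_1$ and $\nu_2=\nu_1-\alpha_2$ be the weights of the standard representation of $\g_J$. As $r\geq3$, there is $c\in Q$ such that $c+\rho$ restricts to $\nu_0$. In the $J$-class of $\ul c$, take the highest weight vectors for the $\pi_J^\perp$, and in this space the block of $V_{\ul c}$. Call it $\mathcal M$.

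The degrees in $\gr\mathcal M$ correspond to the labellings of the nodes by $0,1,2$. By \eqref{eq:h}, the factor $j$ has lowest weight $h_j=-2(1-\ell_j)^2/3\ell_j\neq0$ if its labels agree, and $h_j+1$ otherwise.

For $S\subset\{1,3\}$, take the generalized eigenspace where $L_0^{(j)}$ has eigenvalue $h_j+1$ for $j\in S$ and $h_j$ for $j\notin S$. Let $\mathcal M_S$ be its quotient by the images of the $L_{-1}^{(j)}$, $j\in S$. Since $h_j\neq0$, we may identify $\mathcal M_S$ with the joint kernel of the $L_1^{(j)}$. It has one basis vector for each labelling of the arcs. So $\mathcal M_\emptyset$, $\mathcal M_1$ and $\mathcal M_3$ have dimension three, and $\mathcal M_{13}$ has dimension nine.

The labels $\{0,1\}$ define a quotient of $\mathcal M$ lying in one $\{1\}$-class. The labels $\{1,2\}$ define a submodule lying in one $\{2\}$-class. Each of these is the module $M$ of Section \ref{sec:jordan}, tensored with rank one Fock modules of lowest weights $h_j$. Dividing by $L_{-1}^{(j)}$ removes level one of these Fock modules. So the corresponding quotient and subspace of $\mathcal M_S$ are isomorphic to $M_S$ as $\C[X,Y]$-modules.

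As before, $X$ and $Y$ strictly lower the labels on their arcs, so $X^3=Y^3=0$. Applying Proposition \ref{prop:XY} to the quotient and to the subspace gives $X^2Y^2\neq0$ on $\mathcal M_{13}$. Thus
\[
\mathcal M_{13}\simeq\C[X,Y]/(X^3,Y^3),\qquad\mathcal M_3\simeq\mathcal M_1\simeq\C[X]/(X^3).
\]
Modulo $X^2$, we have $Y\equiv X$ on $\mathcal M_3$ and $Y\equiv\ep X$ on $\mathcal M_1$.

\emph{Step 2: four maps.}
Let $\varphi=\mathsf W_{-1}^{(1)}$, which adds $1$ to $S$, and $\psi=\mathsf W_1^{(3)}$, which removes $3$ from $S$. They commute with each other and with $X,Y,p_1,p_2$.

On the Fock module $\pi_{\nu-\rho,\nu-\rho}$ of $\sll_3$, the Miura transform shows that the determinant of $(L_{-1},\mathsf W_{-1})$ on the highest weight vector is a non-zero multiple of $\prod_{\alpha>0}((\nu,\alpha)-1)$. This is non-zero for $\nu=\nu_2$ and for $\nu=-\nu_0$. So $\varphi$ is non-zero on the graded piece with all labels $2$. By duality, $\psi$ is non-zero on the piece with all labels $0$.

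On the quotients, let $\varphi'$ be the mode $L_{-1}$ of the Virasoro vector of $\alpha_1$ in the factor $1$. It commutes with $\psi,X,Y,p_1$. On the subspaces, let $\psi'$ be the mode $L_1$ of the Virasoro vector of $\alpha_2$ in the factor $3$. It commutes with $\varphi,X,Y,p_2$. On the graded piece with all labels $1$, the maps $\varphi'$ and $\psi'$ are free modes in different factors. There they are non-zero and commute.

Choose generators $v_3\in\mathcal M_3$ and $v_{13}\in\mathcal M_{13}$. Then $v_1=\psi v_{13}$ generates $\mathcal M_1$. The lowest order terms of $\varphi v_3$ and $\varphi'v_3$ are killed by $Y-X$. Hence, up to terms of higher order in $X,Y$,
\[
\varphi v_3\equiv a(X^2+XY+Y^2)v_{13},\qquad\varphi'v_3\equiv a'(X+Y)v_{13},\qquad\psi'XYv_{13}\equiv bXv_1 .
\]
The non-vanishing statements above give $aa'b\neq0$.

Put $\eta_0=\psi v_3$ and $\eta_1=\psi'Xv_3$, and let $\eta_2$ span the label $2$ part of $\mathcal M_\emptyset$. These have leading labels $0,1,2$, so they form a basis of $\mathcal M_\emptyset$. Commuting the maps, we find
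\begin{equation}\label{eq:four}
\begin{aligned}
\varphi\eta_0&=a(1+\ep+\ep^2)X^2v_1,&\qquad\varphi\eta_1&=ab(1+\ep)X^2v_1,\\
\varphi'\eta_0&=a'(1+\ep)Xv_1,&\varphi'\eta_1&=a'bXv_1 .
\end{aligned}
\end{equation}

\emph{Step 3: the trace of $p_1p_2$.}
By Proposition \ref{prop:K}, $\gr p_1\mathcal M$ has all labels $0$ and $\gr p_2\mathcal M$ has all labels $1$. In each factor, their level one lies in the image of $L_{-1}$. So $p_1$ and $p_2$ vanish on $\mathcal M_1$ and $\mathcal M_3$, and have rank one on $\mathcal M_\emptyset$. It follows that
\[
\varphi p_1=\varphi p_2=\varphi'p_1=0,\qquad p_1\eta_0=p_2\eta_0=p_2\eta_1=p_1\eta_2=0 .
\]
The images of $p_1$ and $p_2$ are therefore spanned by vectors
\[
u_1=x\eta_0+\eta_1+z\eta_2,\qquad u_2=y\eta_1+\eta_2,
\]
and $p_1u_2=yu_1$, $p_2u_1=zu_2$. From $\varphi'u_1=0$ we get $x=-b/(1+\ep)$. From $\varphi u_1=\varphi u_2=0$ we get $x\varphi\eta_0+(1-yz)\varphi\eta_1=0$. By \eqref{eq:four},
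\[
1-yz=\frac{1+\ep+\ep^2}{(1+\ep)^2},\qquad\text{that is,}\qquad yz=\beta .
\]

The algebra generated by $p_1$ and $p_2$ thus has the three non-isomorphic simple modules $\C\one$, $\C\eta_0$ and $\C u_1\oplus\C u_2$. Its dimension is at most six, so it acts faithfully on their sum. The relation \eqref{eq:braid} holds on each of them.
\end{proof}

\subsection{Main result}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mathsf T_i=(1+\ep)p_i-1$. The relations $p_i^2=p_i$ and those of Theorem \ref{thm:braid} are the defining relations of $H=H_\ep(W)$. By Proposition \ref{prop:end}, the resulting map $H\to\End_B(V)$ is a surjection between algebras of dimension $|W|$. This proves (2). Part (1) follows from Propositions \ref{prop:comm} and \ref{prop:B}.

For (3), it suffices to show that $pV$ is a simple $B$-module for every primitive idempotent $p\in H$. Let $N\subset pV$ be a non-zero submodule. Then $\gr N$ is stable under $\gr B$. By Lemma \ref{lem:span} it contains $e^{\ul{w_0\circ b}}$ for all deep $b$, so $N\cap E_b\neq0$. By Proposition \ref{prop:end}, $N$ contains $hv_b$ for some $0\neq h\in pH$. Since $hH=pH$, \eqref{eq:gen} gives $N\supset hV[d]=pV[d]$ once $b$ is deep enough. As $d$ is arbitrary, $N=pV$.

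Finally, let $r\leq2$. Regard $\g$ as a subalgebra $\g_J$ of $\sll_4$ and take a standard $J$-system there. Its projections satisfy Theorem \ref{thm:braid}. They commute with the $\pi_J^\perp$, so they preserve the commutant $V_\Lambda$ of these Heisenberg algebras. Proposition \ref{prop:B} restricts to $V_\Lambda$. The proof of Proposition \ref{prop:end} and the argument above then apply without change.
\end{proof}

\subsection{Characters}\label{sec:char}
\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $p_J\in H$ be the idempotent projecting onto the invariants of the $p_i$ with $i\in J$. On each weight space it has the same trace as its $J$-part, whose image is $B_J$. By Proposition \ref{prop:B}, $\ch p_JV=\sum_\ba\ch T^J_\ba$.

Insert the characters from Theorem \ref{thm:T} and put $x_j=a_j+\rho$. Each $x_j$ occurs in two alternating sums. So the summand is $W_J$-invariant in each $x_j$ and vanishes on the walls. Summing over all $x_j\in\rho+Q$, dividing by $|W_J|^n$ and changing variables, we obtain
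\[
\ch p_JV=\frac1{|W_J|\,\eta^{nr}}\sum_{w\in W_J}\sgn(w)\Theta_w .
\]
For $J=I$ this is the formula for $B$. In general the left side equals $\sum_\chi\langle\chi,\operatorname{Ind}_{W_J}^W1\rangle\ch B_\chi$ \cite{GP}. In type $A$ the characters $\operatorname{Ind}_{W_J}^W1$ span the class functions, so Frobenius reciprocity gives the formula for every $\chi$.

The quadratic form defining $\Theta_w$ has determinant proportional to
\[
\det(\ep+\ep^{-1}-w-w^{-1})=\ep^r\det(1-\ep^{-1}w)^2 .
\]
So $\Theta_w/\Theta_1$ tends to $(1-\ep^{-1})^r/\det(1-\ep^{-1}w)$ as $q\to1$. Molien's formula for the sign character gives the stated limit. It is irrational, because the Galois conjugation $\ep\mapsto\ep^{-1}$ makes it strictly smaller.
\end{proof}

\end{document}
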